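\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}

\begin{document}

\title[The exact class of singular drifts]
{On the exact class of drifts perturbing the heat equation
and the endpoint of the parabolic Morrey scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on the size of $b$ for $b^{i}D_{i}u$ to be a perturbation of the heat operator, in the sense that the diffusion and Brownian motion accumulate comparable amounts of drift. The condition is that the caloric Riesz transform be bounded in $L_{2}$ with weight $|b|$. If its norm is small, It\^o's equation has a conditionally unique weak solution. We also find where the Morrey theory ends: It\^o's equation is solvable for all small drifts in the Morrey class built on an Orlicz function $\Phi$ if and only if $\int^{\infty}ds/\Phi(s)<\infty$. Thus solvability fails for $L\log L$. For $L_{1}$ and $d\geq2$ it fails even if the drift is independent of time.
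\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and let $z=(t,x)$ denote points of $\bR^{d+1}$. We study the operator $\partial_{t}+\Delta+b^{i}D_{i}$ and It\^o's equation
\begin{equation}\label{sde}
x_{s}=x+\int_{t}^{s}b(r,x_{r})\,dr+\sqrt2\,(w_{s}-w_{t}),\quad s\geq t.
\end{equation}
By a solution we mean a weak solution for which the integral converges absolutely. In 2021 N.V.~Krylov \cite{Kr21}, extending results of Adams \cite{Ad} and Chiarenza--Frasca \cite{CF}, estimated $b^{i}D_{i}u$ through $\partial_{t}u+\Delta u$ assuming that, for some $q>1$, the Morrey norm
\begin{equation}\label{morrey}
\|b\|_{E_{q,1}}=\sup_{\rho>0}\sup_{C\in\cC_{\rho}}\rho\Big(\frac1{|C|}\int_{C}|b|^{q}\,dz\Big)^{1/q}
\end{equation}
is finite. Here $\cC_{\rho}$ is the set of parabolic cylinders of radius $\rho$.

Building on this, Kinzebulatov \cite{Ki} proved solvability and conditional uniqueness for \eqref{sde} when \eqref{morrey} is small, however close $q>1$ is to $1$. Later developments, including variable diffusion, are found in \cite{Kr26a,Kr26b}. For $b=b(x)$ one also has the Kato class of Bass and Chen \cite{BC} and the weakly form-bounded fields of Kinzebulatov and Sem\"enov \cite{KS}. Two questions remain. Which condition on $|b|$ is behind all these results (cf.\ the introduction of \cite{Ki})? And does the theory reach $q=1$?

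Our aim is to answer both. Let $H(t,x)=(4\pi t)^{-d/2}e^{-|x|^{2}/(4t)}I_{t>0}$ and $k(t,x)=xH(t,x)/(2t)$, and put
$$
Gf(z)=\int H(z'-z)f(z')\,dz',\quad Rf(z)=DGf(z)=\int k(z'-z)f(z')\,dz'.
$$
For a weight $m$, that is, a nonnegative locally integrable Borel function, let $[m]\in[0,\infty]$ be the least constant such that
\begin{equation}\label{def}
\int|R(gm)|^{2}m\,dz\leq[m]^{2}\int g^{2}m\,dz
\end{equation}
for all bounded $g$ with compact support. We write $[b]$ for $[\,|b|\,]$.

After some preparation in Section \ref{s2}, we prove the criterion in Section \ref{s3}. It says that $[m]<\infty$ if and only if, for all drifts dominated by a small multiple of $m$, the solution of \eqref{sde} accumulates on average no more of $|b|$ than Brownian motion does, up to a constant factor. The opposite inequality gives the same class, and so does a capacity condition. In Section \ref{s4} we solve \eqref{sde} when $[b]$ is small, which covers the classes of functions mentioned above. Section \ref{s5} answers the second question. If the power $s^{q}$ in \eqref{morrey} is replaced by $\Phi(s)$, then \eqref{sde} is solvable for all small $b$ if and only if
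$$
\int_{1}^{\infty}\frac{ds}{\Phi(s)}<\infty .
$$
Section \ref{s6} deals with $b=b(x)$, where the criterion becomes geometric. For instance, thin layers around an Ahlfors regular set of codimension one satisfy it, uniformly in their thickness, exactly when the set is uniformly rectifiable. There we also give a time-independent counterexample for $q=1$.

Here is our notation, followed by a remark on the scope of the results. Set $|z|=|t|^{1/2}+|x|$. Let $B_{\rho}(x)$ be the open ball of radius $\rho$ centered at $x$. The elements of $\cC_{\rho}$ are the sets $C_{\rho}(t,x)=[t,t+\rho^{2})\times B_{\rho}(x)$. We write $m(\Gamma)=\int_{\Gamma}m\,dz$ and $L_{p}(m)=L_{p}(m\,dz)$. By $\cB$ we denote the set of bounded Borel functions, scalar or vector, with compact support. A strip is a set $[S,T]\times\bR^{d}$. For $v\in\bR^{d}$ put $e(v)=v/|v|$, with $e(0)=e_{1}$ the first basis vector. For bounded $b$ equation \eqref{sde} has a solution which is unique in law, and $E^{b}_{t,x}$ is the corresponding expectation. Constants $N$ may change from line to line.

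\begin{remark}
We consider conditions on $|b|$ only, so nothing is assumed about the direction or the divergence of $b$. The necessity in Section \ref{s3} refers to the estimates stated there. We do not claim that bare solvability for all drifts dominated by one given weight $m$ forces $[m]<\infty$. The negative results of Sections \ref{s5} and \ref{s6} do concern bare solvability.
\end{remark}

\section{Preliminary estimates}\label{s2}

We have $[\lambda m]=\lambda[m]$, and $[m']\leq[m]$ if $m'\leq m$. By Fatou's lemma, $[m_{n}]\uparrow[m]$ if $m_{n}\uparrow m$. Also $[m]<\infty$ for $m\in\cB$. The kernel $k$ satisfies
\begin{equation}\label{cz}
|k(z)|\leq\frac{N}{|z|^{d+1}},\qquad|k(z+h)-k(z)|\leq\frac{N|h|}{|z|^{d+2}}\quad\text{if}\quad|h|\leq|z|/2 .
\end{equation}
Let $R^{*}$ be the operator with kernel $k(z-z')$.

We use the following theorem of Nazarov, Treil, and Volberg \cite{NTrV}. Suppose that a measure $\mu$ on a separable metric space gives mass at most $\rho^{n}$ to every ball of radius $\rho$. Suppose that an operator with an $n$-dimensional Calder\'on--Zygmund kernel is bounded in $L_{2}(\mu)$. Then this operator and its maximal truncation are bounded in $L_{p}(\mu)$, $1<p<\infty$. The bounds depend only on $n$, $p$, the constants of the kernel, and the $L_{2}$-norm. No doubling condition is required. Taking $n=d+1$ and normalizing $m$, we get the following.

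\begin{lemma}\label{lntv}
Let $p\in(1,\infty)$, $m\in E_{1,1}$, and $[m]<\infty$. Then $g\mapsto R(gm)$ and $g\mapsto R^{*}(gm)$ are bounded in $L_{p}(m)$ with norms at most $N(d,p)([m]+\|m\|_{E_{1,1}})$.
\end{lemma}

If $f$ is bounded and vanishes outside a strip, then $u=Gf$ and $Du=Rf$ are bounded and continuous. Moreover, $u\in W^{1,2}_{p,\mathrm{loc}}$ for all $p<\infty$ and $\partial_{t}u+\Delta u=-f$.

\begin{lemma}\label{lfix}
Let $F(z,v)$ be Borel, uniformly Lipschitz in $v\in\bR^{d}$, and zero for $z$ outside a strip, and let $F(z,0)$ be bounded. Then the equation $f=F(z,Rf)$ has a unique bounded solution.
\end{lemma}

Proof. Since $\int|k(t,x)|\,dx=Nt^{-1/2}$, we have
$$
\sup e^{\lambda t}|Rf|\leq N\lambda^{-1/2}\sup e^{\lambda t}|f| .
$$
For large $\lambda$ the contraction principle applies. \qed

\begin{corollary}\label{crep}
Let $b$ and $h$ be bounded and vanish outside a strip, and let $f$ be the bounded solution of $f=h+b\cdot Rf$. Then
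$$
E^{b}_{t,x}\int_{t}^{\infty}h(s,x_{s})\,ds=Gf(t,x).
$$
\end{corollary}

Indeed, $u=Gf$ satisfies $\partial_{t}u+\Delta u+b^{i}D_{i}u=-h$, and It\^o's formula is valid for such functions when the drift is bounded.

\begin{lemma}\label{ltest}
For any weight $m\in\cB$ there is a function $\nu$ such that
$$
0\leq\nu\leq m,\qquad|R\nu|\leq1\ \text{ everywhere},\qquad\nu=m(1-|R\nu|).
$$
\end{lemma}

Proof. Solve $\nu=m(1-|R\nu|)_{+}$ by Lemma \ref{lfix}. The function $R\nu$ is continuous and tends to zero at infinity, so $\Omega=\{|R\nu|>1\}$ is open and bounded. In $\Omega$ we have $\nu=0$. Hence, for any unit vector $l$, the function $l\cdot R\nu$ satisfies the backward heat equation in $\Omega$ and is at most $1$ on $\partial\Omega$. By the maximum principle it is at most $1$ in $\Omega$. Therefore $\Omega$ is empty. \qed

\begin{lemma}\label{lsup}
Let $p>d+1$, $\alpha=1-(d+1)/p$, and $t<T$, and let $g$ vanish after time $T$. Then
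$$
|G(gm)(t,x)|\leq N(d,p)\|m\|_{E_{1,1}}^{1-1/p}(T-t)^{\alpha/2}\|g\|_{L_{p}(m)} .
$$
\end{lemma}

Proof. Take $(t,x)=0$ and $p'=p/(p-1)$. Cover the set $\{\rho^{2}<s\leq4\rho^{2}\}$ by cylinders of radius $\rho$. This shows that the integral of $H^{p'}m$ over it is at most $N\|m\|_{E_{1,1}}\rho^{d+1-dp'}$, and $d+1-dp'=\alpha p'>0$. Sum over $\rho=2^{-j}\sqrt T$, $j\geq1$, and use H\"older's inequality. \qed

\section{A necessary and sufficient condition on the size of the drift}\label{s3}

For $b\in\cB$ take any time $t$ preceding the support of $b$ and define
$$
J(b)=\int_{\bR^{d}}E^{b}_{t,x}\int_{t}^{\infty}|b(s,x_{s})|\,ds\,dx .
$$
This is the mean total variation of the drift term in \eqref{sde} when the starting point is distributed according to Lebesgue measure. With Brownian motion in place of $x_{s}$ it would be exactly $\|b\|_{L_{1}}$. By Corollary \ref{crep},
\begin{equation}\label{J}
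J(b)=\int\nu\,dz\quad\text{if $\nu$ is bounded and}\quad\nu=|b|+b\cdot R\nu .
\end{equation}
For Borel $\Gamma\subset\bR^{d+1}$ introduce the capacity
$$
\gamma(\Gamma)=\sup\Big\{\int\nu\,dz:\ \nu\in\cB,\ \nu\geq0,\ \nu=0\text{ outside }\Gamma,\ |R\nu|\leq1\Big\}.
$$
It is a variant of the Lipschitz caloric capacity of Mateu, Prat, and Tolsa \cite{MPT}.

\begin{theorem}\label{tcrit}
For any weight $m$ the following conditions are equivalent.

(a) $[m]<\infty$.

(b) There are $\varepsilon,K>0$ such that $J(b)\leq K\|b\|_{L_{1}}$ for all $b\in\cB$ with $|b|\leq\varepsilon m$.

(c) There are $\varepsilon,K>0$ such that $J(b)\geq K^{-1}\|b\|_{L_{1}}$ for all $b\in\cB$ with $|b|\leq\varepsilon m$.

(d) There is $K$ such that $m(\Gamma)\leq K\gamma(\Gamma)$ for all Borel $\Gamma$.

The constants in each condition can be chosen depending only on $d$ and those in any other. If $K_{0}$ is the least constant in (d), then, with $N=N(d)$,
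\begin{equation}\label{equiv}
N^{-1}[m]\leq K_{0}\leq6[m],\qquad\|m\|_{E_{1,1}}\leq N[m].
\end{equation}
\end{theorem}

Proof. {\em (a) implies (b) and (c).} Let $\varepsilon[m]\leq1/3$, $b\in\cB$, and $|b|\leq\varepsilon m$. The function $\nu$ in \eqref{J} is $g|b|$, where $g=1+e(b)\cdot R(g|b|)$. In the norm of $L_{2}(|b|)$ we have $\|g-1\|\leq\|g\|/3$, so $\|g-1\|\leq\|1\|/2$. Hence
$$
\tfrac12\|b\|_{L_{1}}\leq J(b)\leq\tfrac32\|b\|_{L_{1}}.
$$

All four conditions are inherited by smaller weights, and (a) and (d) survive monotone limits. So from now on we may assume that $m\in\cB$.

{\em (c) implies (d).} Take $\nu$ from Lemma \ref{ltest} for the weight $\varepsilon mI_{\Gamma}$, and put $b=-\varepsilon mI_{\Gamma}e(R\nu)$. Then $\nu=|b|+b\cdot R\nu$, and \eqref{J} gives
$$
\gamma(\Gamma)\geq\int\nu\,dz=J(b)\geq K^{-1}\varepsilon m(\Gamma).
$$
Together with the first step this also shows that $K_{0}\leq6[m]$.

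{\em (b) implies (d).} We may assume that $\varepsilon=1$ and $K\geq1$. The idea is to prescribe the solution of \eqref{J} and read off the drift. For $0\leq\nu\leq m$ put
\begin{equation}\label{readoff}
b=\frac{\nu\,e(R\nu)}{1+|R\nu|}.
\end{equation}
Then $|b|\leq m$ and $\nu=|b|+b\cdot R\nu$. By (b),
$$
\int\nu\,dz\leq K\int\frac{\nu}{1+|R\nu|}\,dz\leq K\nu(\{|R\nu|\leq2K\})+\frac12\int\nu\,dz .
$$
Thus
\begin{equation}\label{piece}
\nu(\{|R\nu|\leq2K\})\geq\frac1{2K}\int\nu\,dz\quad\text{whenever}\quad0\leq\nu\leq m .
\end{equation}

Fix $\Gamma$ and $\lambda=2^{-11}K^{-3}$. Take $\bar\nu$ from Lemma \ref{ltest} for the weight $\lambda mI_{\Gamma}$, and put $F=\Gamma\cap\{|R\bar\nu|>1/2\}$. We claim that $m(F)\leq m(\Gamma)/2$. Since $\bar\nu\geq\lambda m/2$ on $\Gamma\setminus F$, this will give $\gamma(\Gamma)\geq\lambda m(\Gamma)/4$, which is (d).

Suppose that $m(F)>m(\Gamma)/2$, and consider
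$$
\nu_{s}=\tfrac12mI_{F}+s\lambda^{-1}\bar\nu,\qquad0\leq s\leq(16K)^{-1}.
$$
We have $\nu_{s}\leq m$, $\int\nu_{s}\,dz\geq m(F)/2$, and $\nu_{s}(F^{c})\leq m(F)/(8K)$. By \eqref{piece},
\begin{equation}\label{piece2}
m(F\cap\{|R\nu_{s}|\leq2K\})\geq m(F)/(8K).
\end{equation}
For each $z\in F$ the point $R\nu_{s}(z)$ moves along a straight line with speed at least $1/(2\lambda)$. So the set of $s$ with $|R\nu_{s}(z)|\leq2K$ has length at most $8K\lambda$. Integrating \eqref{piece2} in $s$ we find $(128K^{2})^{-1}\leq8K\lambda$, contrary to the choice of $\lambda$.

{\em (d) implies (a).} On $C_{\rho}(0)$ the first coordinate of $k(z-z_{0})$, where $z_{0}=(-\rho^{2},-2\rho e_{1})$, is at least $N^{-1}\rho^{-d-1}$. Hence $\gamma(C)\leq N\rho^{d+1}$ for $C\in\cC_{\rho}$, and $\|m\|_{E_{1,1}}\leq NK$.

Next we use a duality argument familiar from the theory of analytic capacity (cf.\ \cite{DO}). Let $f\in\cB$, $\lambda>0$, and $\Gamma=\{\pm R^{*}_{i}f>\lambda\}$, where $i$ labels a coordinate. For any $\nu$ competing in $\gamma(\Gamma)$,
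$$
\lambda\int\nu\,dz\leq\Big|\int\nu R_{i}^{*}f\,dz\Big|=\Big|\int fR_{i}\nu\,dz\Big|\leq\|f\|_{L_{1}} .
$$
Therefore $g\mapsto R^{*}_{i}(gm)$ is of weak type $(1,1)$ with respect to $m\,dz$, with constant $2K$. By Lemma \ref{lntv} its norm in $L_{3}(m)$ is at most $N(K+[m])$. The Marcinkiewicz theorem and duality give $[m]\leq NK^{1/4}(K+[m])^{3/4}$. Since $[m]$ is finite, $[m]\leq NK$. This proves (a) and the rest of \eqref{equiv}. \qed

\medskip
The least constant in (d) is subadditive in $m$. Hence
\begin{equation}\label{subadd}
\Big[\sum_{j}m_{j}\Big]\leq N(d)\sum_{j}[m_{j}].
\end{equation}

\begin{corollary}\label{cenergy}
If for all Borel $\Gamma$
\begin{equation}\label{energy}
\int_{\Gamma}\int_{\Gamma}|k(z'-z)|m(z)m(z')\,dz\,dz'\leq Km(\Gamma),
\end{equation}
then $[m]\leq N(d)K$.
\end{corollary}

Indeed, we may restrict $m$ to $\{m\leq n,|z|\leq n\}$. Take $\nu$ from Lemma \ref{ltest} for $\lambda mI_{\Gamma}$, where $\lambda=1/(2K)$. Then
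$$
\gamma(\Gamma)\geq\lambda\int_{\Gamma}(1-|R\nu|)m\,dz\geq\lambda m(\Gamma)/2 .
$$

\begin{remark}\label{rold}
A Kato condition, forward or backward in time, bounds one of the two integrations in \eqref{energy}. For $m=m(x)$ and $d\geq2$ we have $\int|k(t,x)|\,dt=N|x|^{1-d}$. By Minkowski's inequality, $[m]$ is then at most $N$ times the norm of $m^{1/2}(-\Delta)^{-1/2}m^{1/2}$ in $L_{2}(\bR^{d})$, which is the weak form-bound. Morrey classes are treated in Theorem \ref{torl}. None of these conditions uses the cancellation in $k$.
\end{remark}

\section{Solvability of It\^o's equations}\label{s4}

The use of a Neumann series in $L_{p}(|b|)$ and the uniqueness class \eqref{class} below come from \cite{Ki}. What allows us to dispense with the Morrey condition is Lemma \ref{lntv} combined with \eqref{equiv}.

\begin{theorem}\label{tsde}
For any $p>d+1$ there are $\varepsilon>0$ and $N$, depending only on $d$ and $p$, such that the following holds whenever $[b]\leq\varepsilon$ and $(t,x)\in\bR^{d+1}$.

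(i) Equation \eqref{sde} has a solution such that
\begin{equation}\label{moder}
E\int_{t}^{t+\rho^{2}}|b(s,x_{s})|\,ds\leq N[b]\rho\quad\text{for all }\rho>0
\end{equation}
and, for any $T>t$, there is a constant $N_{T}$ with
\begin{equation}\label{class}
E\int_{t}^{T}|gb|(s,x_{s})\,ds\leq N_{T}\|g\|_{L_{p}(|b|)}\quad\text{for all Borel }g.
\end{equation}

(ii) All solutions satisfying \eqref{class} have the same law and are strong Markov processes.

(iii) If $b_{n}\in\cB$, $|b_{n}|\leq|b|$, and $b_{n}\to b$ a.e., then the laws corresponding to $b_{n}$ converge weakly to this law.
\end{theorem}

Proof. {\em Step 1. Estimates.} By Lemma \ref{lntv} and \eqref{equiv} there is $\varepsilon_{1}(d,p)>0$ such that $g\mapsto R(gm)$ has norm at most $1/2$ in $L_{p}(m)$ if $[m]\leq\varepsilon_{1}$. We take $\varepsilon\leq\varepsilon_{1}$. Let $m\geq|b|$ and $[m]\leq\varepsilon_{1}$, let $b_{n}$ be as in (iii), and write $E^{n}=E^{b_{n}}_{t,x}$.

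Suppose that $g\in L_{p}(m)$ is nonnegative and vanishes after time $T$, and that $gm\in\cB$. The solution of $f=gm+b_{n}\cdot Rf$ has the form $g'm$, where $g'\in L_{p}(m)$ vanishes after time $T$, and $\|g'\|_{L_{p}(m)}\leq2\|g\|_{L_{p}(m)}$. Corollary \ref{crep} and Lemma \ref{lsup} give
\begin{equation}\label{kr}
E^{n}\int_{t}^{T}(|g|m)(s,x_{s})\,ds\leq N[m]^{1-1/p}(T-t)^{\alpha/2}\|g\|_{L_{p}(m)} .
\end{equation}
By monotone convergence this holds for all Borel $g$.

Let $\tau$ be the exit time of $(s,x_{s})$ from $C_{\rho}(t,x)$. For $m=|b|$ and $g=I_{C_{\rho}(t,x)}$ we get $E^{n}\int_{t}^{\tau}|b|\,ds\leq N[b]\rho$. If $\tau<t+\theta\rho^{2}$, where $\theta<1$, then either this integral or the Brownian displacement during time $\theta\rho^{2}$ reaches $\rho/2$. For small $\varepsilon$ and $\theta=\theta(d)$ this has probability at most $1/2$, so $E^{n}(\tau-t)\geq\theta\rho^{2}/2$.

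Iterate these exit times, starting with $\tau_{0}=t$. Each step lasts at most $\rho^{2}$, so the expected number of $j$ with $\tau_{j}<t+\rho^{2}$ is at most $4/\theta$. By the strong Markov property, \eqref{moder} holds with $E^{n}$ in place of $E$, for all starting points. The Markov property then bounds the third moment of the same integral by $N\rho^{3}$. Hence $E^{n}|x_{s}-x_{r}|^{3}\leq N|s-r|^{3/2}$, and the laws are tight.

{\em Step 2. Existence.} Fix $T$ and put $m=|b|+\delta I_{t<s<T}$. Since $[I_{t<s<T}]\leq N\sqrt{T-t}$, estimate \eqref{subadd} gives $[m]\leq\varepsilon_{1}$ for small $\varepsilon=\varepsilon(d,p)$ and small $\delta>0$. Then \eqref{kr} reads
$$
E^{n}\int_{t}^{T}|h(s,x_{s})|\,ds\leq N_{T}\|h\|_{*},\qquad\|h\|_{*}^{p}=\int_{t<s<T}|h|^{p}m^{1-p}\,dz .
$$
The weight $m^{1-p}$ is bounded on this strip, so continuous functions with compact support are dense for $\|\cdot\|_{*}$. Any limit point of our laws satisfies the same estimate for such functions, and therefore for all Borel $h$. This gives \eqref{class}.

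For $\zeta\in C_{0}^{\infty}(\bR^{d})$ we have $\|b\zeta\|_{*}<\infty$ and $\|(b_{n}-b)\zeta\|_{*}\to0$. Let $\phi\in C^{\infty}_{0}(\bR^{d})$. Approximating $b\cdot D\phi$ by continuous functions, we can pass to the limit in the martingale property of
$$
\phi(x_{s})-\int_{t}^{s}(\Delta\phi+b_{n}\cdot D\phi)(r,x_{r})\,dr .
$$
Approximating $|b|\zeta$ and letting $\zeta\uparrow1$, we get \eqref{moder}. Thus every limit point is the law of a solution as in (i).

{\em Step 3. Uniqueness.} Fix $T$ and $\phi\in C_{0}^{\infty}(\bR^{d})$, and set $b$ and $b_{n}$ equal to zero outside the time interval $(t,T)$. Put $m=|b|$, $b=\beta m$, $b_{n}=\beta_{n}m$, and $v(s,\cdot)=H(T-s,\cdot)*\phi$. Let $f_{n}=b_{n}\cdot(Dv+Rf_{n})$ and $u_{n}=v+Gf_{n}$. Then $f_{n}=g_{n}m$, where
$$
g_{n}=\beta_{n}\cdot Dv+\beta_{n}\cdot R(g_{n}m),\qquad Dv\in L_{p}(m).
$$
The operators on the right have norms at most $1/2$ and converge strongly. Hence $g_{n}$ and $Du_{n}$ converge in $L_{p}(m)$. By Lemma \ref{lsup}, $u_{n}$ converges uniformly on $[t,T]\times\bR^{d}$ to a continuous function $u$.

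Take any solution satisfying \eqref{class}. A nondegenerate It\^o process with integrable drift spends zero time in Lebesgue null subsets of $\bR^{d+1}$ (see \cite{Kr86}). So, by mollification, It\^o's formula applies to $u_{n}$, and
$$
u_{n}(s,x_{s})-\int_{t}^{s}\big((b-b_{n})\cdot Du_{n}\big)(r,x_{r})\,dr
$$
is a martingale. By \eqref{class} the mean absolute value of the integral is at most $N_{T}\|(\beta-\beta_{n})\cdot Du_{n}\|_{L_{p}(m)}$, which tends to zero. Thus $u(s,x_{s})$ is a bounded continuous martingale, and $E(\phi(x_{T})\mid\mathcal F_{\tau})=u(\tau,x_{\tau})$ for stopping times $\tau\leq T$. Since $u$ does not depend on the solution, (ii) follows. Assertion (iii) follows from (ii) and Step 2. \qed

\begin{remark}
By \eqref{subadd} a bounded summand adds little to $[b]$ on a short time interval. On such intervals the theorem therefore applies to $b'+b''$, where $[b']$ is small and $b''$ is bounded.
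\end{remark}

\section{The endpoint of the Morrey scale}\label{s5}

Let $\Phi\geq0$ be convex on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(1)=1$. Since we are interested in spaces close to $L_{1}$, we assume that $\Phi(s)/s^{2}$ is nonincreasing. Thus $\varphi(s)=\Phi(s)/s$ is nondecreasing and $\varphi(s)/s$ is nonincreasing. Define the norm
$$
\|b\|_{E_{\Phi}}=\inf\Big\{\lambda>0:\ \frac1{|C|}\int_{C}\Phi(\rho|b|/\lambda)\,dz\leq1\ \text{ for all }\rho>0,\ C\in\cC_{\rho}\Big\}.
$$
For $\Phi(s)=s^{q}$ it coincides with \eqref{morrey}.

\begin{theorem}\label{torl}
(i) If $\int_{1}^{\infty}ds/\Phi(s)<\infty$, then $[b]\leq N(d,\Phi)\|b\|_{E_{\Phi}}$. Hence Theorem \ref{tsde} applies whenever $\|b\|_{E_{\Phi}}$ is small enough.

(ii) If $\int_{1}^{\infty}ds/\Phi(s)=\infty$, then for any $d\geq1$ and $\varepsilon>0$ there is $b$ with $\|b\|_{E_{\Phi}}\leq\varepsilon$ such that \eqref{sde} with $t=0$ has no solution, whatever $x$ is. This $b$ is bounded on $\{t\geq\delta\}$ for every $\delta>0$.
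\end{theorem}

Thus $L\log^{1+\delta}L$ is enough, whereas $L\log L$ and $L_{1}$ are not. Assertion (i) is a parabolic relative of P\'erez's theorem on potential operators \cite{Pe}. Assertion (ii) rests on the following.

\begin{lemma}\label{ltrap}
Let $d=1$ and $\int_{1}^{\infty}ds/\Phi(s)=\infty$. For any $\varepsilon>0$ and $V\geq3$ there is a bounded $b\geq0$, vanishing outside $[0,1)\times\bR$, such that $\|b\|_{E_{\Phi}}\leq\varepsilon$ and the function
$$
U(t,x)=E^{b}_{t,x}\int_{t}^{1}b(s,x_{s})\,ds,\qquad 0\leq t\leq1,
$$
satisfies $U\leq V+1$ and $U(0,\cdot)\geq V-1$.
\end{lemma}

Proof. As in \eqref{readoff}, we first build $\nu$ and then put $b=\nu/(1+R\nu)$. The function $\nu$ will have mean $V$ and live on a set of Cantor type. On most of this set $R\nu$ will be very large.

Let $c_{0}=\min\{k(t,x):1\leq t,x\leq3\}>0$ and $c=c_{0}/8$. The parameters are chosen in this order: a large absolute integer $n$, a small $\kappa>0$, a small $\sigma>0$ with $1/\sigma$ an integer, and a large integer $L$. In this proof all constants $N$ are absolute. In Steps 2 and 3 they are independent of $n$.

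{\em Step 1. Numerical sequences.} Divergence of the integral implies that $\varphi(s)/s\to0$ as $s\to\infty$. So for $i\geq0$ there is a largest $a_{i}\in(0,1]$ with
\begin{equation}\label{ai}
a_{i}\varphi(n^{3i}/a_{i})\leq1 .
\end{equation}
The sequence $a_{i}$ is nonincreasing. If $\varphi(n^{6i})\leq n^{3i}$, then the number $1/\varphi(n^{6i})$ satisfies \eqref{ai}. Hence $a_{i}\geq1/\varphi(n^{6i})-n^{-3i}$ for all $i$, and $\sum a_{i}=\infty$. Define
$$
A_{0}=1,\qquad\kappa_{i}=\kappa\min(1,a_{i}/A_{i}),\qquad A_{i+1}=(1-c\kappa_{i})A_{i}.
$$
For small $\kappa$ we have
\begin{equation}\label{kappa}
\kappa a_{i}\leq\kappa_{i}\leq\kappa,\qquad\kappa_{i+1}\leq2\kappa_{i},\qquad\kappa_{i}A_{i}\leq\kappa a_{i}.
\end{equation}
Also $c\kappa\sum\min(A_{i},a_{i})=\sum(A_{i}-A_{i+1})\leq1$, which forces $\liminf A_{i}/a_{i}=0$. So there are arbitrarily large $L$ with
\begin{equation}\label{L}
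VA_{L}\leq\kappa a_{L}.
\end{equation}
We use only such $L$. Note that then $\kappa_{L}=\kappa$.

{\em Step 2. Boxes.} A box of size $\ell$ is a translate of $[0,\ell^{2})\times[0,\ell)$. We construct nested boxes $P$ of levels $L,L-1,\dots,0$. Each has a size $\ell_{P}$, a mass $\mu_{P}$, a density $\theta_{P}=\mu_{P}/\ell_{P}^{2}$, and a label $W_{P}>0$. At level $i$ we will have
\begin{equation}\label{inv}
\kappa_{i}W_{P}/2\leq\theta_{P}\leq2\kappa_{i}W_{P}.
\end{equation}

Divide $[0,1)\times\bR$ into boxes of size $\sigma$. At the center of each place a box $P$ of level $L$ with
$$
\mu_{P}=V\sigma^{3},\qquad W_{P}=1/2,\qquad\ell_{P}=\ell_{*}:=(2V\sigma^{3}/\kappa)^{1/2}.
$$
Then \eqref{inv} holds, and $\ell_{*}/\sigma\to0$ as $\sigma\to0$.

Let $P$ be of level $i\geq1$. It will have $2n^{3}$ children, all of mass $\mu_{P}/(2n^{3})$ and density $\theta'=\kappa_{i-1}W_{P}$. This determines their common size $\ell'$. By \eqref{kappa} and \eqref{inv},
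\begin{equation}\label{size}
\theta_{P}\leq4\theta',\qquad\ell'\leq\sqrt2\,n^{-3/2}\ell_{P}.
\end{equation}
Divide $P$ into $n^{3}$ boxes $S$ of size $\ell_{P}/n$, with centers $z_{S}$. In each $S$ place two children. The \emph{early} one is centered at $z_{S}-(\ell'^{2},\ell')$ and the \emph{late} one at $z_{S}+(\ell'^{2},\ell')$. They lie within distance $3\ell'$ of $z_{S}$, which for large $n$ is much less than $\ell_{P}/n$. Put
$$
\omega_{S}=n^{-3}\ell_{P}^{2}\sum_{S'\neq S}k(z_{S'}-z_{S}).
$$
Since $|z|^{-2}$ is locally integrable,
\begin{equation}\label{riem}
n^{-3}\ell_{P}^{2}\sum_{S'\neq S}|z_{S'}-z_{S}|^{-2}\leq N,
\end{equation}
so $|\omega_{S}|\leq N$. Since $k$ is odd in $x$, reflection of $P$ shows that $\sum_{S}\omega_{S}=0$. For a child $P'\subset S$ define
\begin{equation}\label{label}
W_{P'}=W_{P}+\theta_{P}\omega_{S}+c_{0}\theta'\big(I_{P'\text{ is early}}-1/4\big).
\end{equation}
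The numbers $\xi=W_{P'}/W_{P}-1$ satisfy $|\xi|\leq N\kappa_{i-1}$, and their average over the children is $c_{0}\kappa_{i-1}/4$. For small $\kappa$ we have $|\xi|\leq1/2$, so \eqref{inv} holds for $P'$. From $(1+\xi)^{-1}\leq1-\xi+2\xi^{2}$ we also get, for small $\kappa$,
\begin{equation}\label{super}
\sum_{P'}\frac{\mu_{P'}}{W_{P'}}\leq(1-c\kappa_{i-1})\frac{\mu_{P}}{W_{P}} .
\end{equation}

Let $\nu=\mu_{P}/|P|$ on each box $P$ of level $0$, and let $\nu=0$ elsewhere. This function is bounded and $\sigma$-periodic in $x$, and $\nu(P)=\mu_{P}$ for boxes of all levels.

{\em Step 3. A lower bound for $R\nu$.} We claim that for all our boxes
\begin{equation}\label{outer}
1+R(\nu I_{P^{c}})\geq W_{P}\quad\text{on }P .
\end{equation}
First let $P$ be of level $L$. Move the point of evaluation to the center of $P$, and the mass of every other box of level $L$ to its own center. The resulting sum is zero by symmetry. By \eqref{cz} and the analog of \eqref{riem} for the strip, the error is at most $NV\ell_{*}/\sigma$. Fix $\sigma$ so that this is at most $1/2$.

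Now suppose that \eqref{outer} holds for $P$, and let $z$ be in a child $P'\subset S$. By the same replacement, together with \eqref{size} and \eqref{riem},
$$
R(\nu I_{P\setminus S})(z)\geq\theta_{P}\omega_{S}-N\theta_{P}n\ell'/\ell_{P}\geq\theta_{P}\omega_{S}-Nn^{-1/2}\theta' .
$$
We choose $n$ so that $Nn^{-1/2}\leq c_{0}/4$. The other child in $S$ contributes at least $c_{0}\theta'$ if $P'$ is early, and zero if $P'$ is late. In view of \eqref{label}, this proves \eqref{outer} for $P'$.

On a box $P$ of level $0$ we have $|R(\nu I_{P})|\leq N\theta_{P}\leq W_{P}/2$ for small $\kappa$. Hence $1+R\nu\geq W_{P}/2$ there. Put $b=\nu/(1+R\nu)$ on these boxes and $b=0$ elsewhere. Then
\begin{equation}\label{bottom}
0\leq b\leq2\nu/W_{P}\leq4\kappa/\ell_{P}\quad\text{on each box $P$ of level }0.
\end{equation}

{\em Step 4. The norm of $b$.} Let $P$ be of level $i$ and let $P_{0}\subset P$ be of level $0$. By \eqref{kappa}, \eqref{inv}, and $|\xi|\leq1/2$,
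$$
\ell_{P}^{2}/\ell_{P_{0}}^{2}=(2n^{3})^{i}\theta_{P_{0}}/\theta_{P}\leq4(3n^{3})^{i}/a_{i}.
$$
Together with \eqref{bottom} and \eqref{super} this gives
\begin{equation}\label{two}
\ell_{P}\sup_{P}b\leq8\kappa n^{2i}/a_{i},\qquad\int_{P}b\,dz\leq2A_{i}\mu_{P}/W_{P}\leq4\kappa a_{i}\ell_{P}^{2}.
\end{equation}
Set
$$
\Psi(\rho,\Gamma)=\rho^{-2}\int_{\Gamma}b\,\varphi\big(\rho b/(8\kappa)\big)\,dz .
$$
This is a nonincreasing function of $\rho$. By \eqref{two} and \eqref{ai}, $\Psi(\ell_{P},P)\leq4\kappa$ for all our boxes. We show that $\Psi(\rho,C)\leq N\kappa$ for any $C\in\cC_{\rho}$.

Suppose first that $C$ meets only one box of level $L$. Let $P$ be a box of the lowest level containing $C\cap\{b>0\}$. If this level is $0$, use \eqref{bottom} when $\rho\leq\ell_{P}$ and monotonicity when $\rho\geq\ell_{P}$. If the level is positive, then $C$ meets two children of $P$, so $\rho\geq\ell'/3$ and
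$$
\Psi(\rho,C)\leq9\sum_{P'}\Psi(\ell',P')\leq72n^{3}\kappa .
$$

Suppose next that $C$ meets at least two boxes of level $L$. Then $\rho\geq\sigma/N$, and $C$ meets at most $N\rho\min(\rho^{2},1)\sigma^{-3}$ of them. The integral of $b$ over each is at most $4A_{L}V\sigma^{3}$. Take $L$ so large that $n^{L}\ell_{*}\geq1$. Then $b/(8\kappa)\leq M:=n^{3L}/a_{L}$, and by \eqref{ai} and \eqref{L},
$$
\Psi(\rho,C)\leq NVA_{L}\min(\rho,\rho^{-1})\varphi(\rho M)\leq NVA_{L}\varphi(M)\leq N\kappa .
$$

For $\lambda\geq8\kappa$ the mean of $\Phi(\rho b/\lambda)$ over $C$ is at most $\Psi(\rho,C)/(2\lambda)$. Hence $\|b\|_{E_{\Phi}}\leq N\kappa$, which is at most $\varepsilon$ for small $\kappa$.

{\em Step 5. The function $U$.} Since $\nu=b+bR\nu$, Corollary \ref{crep} gives $U=G\nu$. The function $1+DU$ is continuous, periodic in $x$, and equal to $1$ at $t=1$. Where it is negative we have $\nu=0$, so it satisfies the backward heat equation there. By the maximum principle, $1+DU\geq0$. By periodicity the oscillation of $U(t,\cdot)$ is then at most $\sigma\leq1$. Its mean over a period is $\sigma^{-1}\nu((t,1)\times(0,\sigma))$, which is at most $V$ and equals $V$ for $t=0$. \qed

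\medskip
{\bf Proof of Theorem \ref{torl}}. (i) Let $\|b\|_{E_{\Phi}}<1$ and $m=|b|I_{\Gamma}$. For each $\rho=2^{j}$, $j\in\mathbb Z$, partition $\bR^{d+1}$ into congruent rectangular boxes $Q$ with time length $\rho^{2}$ and spatial edges $\rho/\sqrt d$. By \eqref{cz}, the left-hand side of \eqref{energy} is at most
$$
N\sum_{\rho}\rho^{-d-1}\sum_{Q}m(Q)^{2}.
$$
Split $m$ at the level $1/\rho$. For the lower part,
$$
\Big(\int_{Q}mI_{\rho m\leq1}\,dz\Big)^{2}\leq N\rho^{d+2}\int_{Q}m^{2}I_{\rho m\leq1}\,dz .
$$
For the upper part, symmetry and the monotonicity of $\varphi$ give
\begin{align*}
\Big(\int_{Q}mI_{\rho m>1}\,dz\Big)^{2}&\leq2\int_{Q}m(z)I_{\rho m(z)>1}\int_{Q}m(z')I_{m(z')\geq m(z)}\,dz'dz\\
&\leq N\rho^{d+1}\int_{Q}\frac{mI_{\rho m>1}}{\varphi(\rho m)}\,dz .
\end{align*}
At every point
$$
\sum_{\rho}\Big(\rho mI_{\rho m\leq1}+\frac{I_{\rho m>1}}{\varphi(\rho m)}\Big)\leq N+N\int_{1}^{\infty}\frac{ds}{\Phi(s)} .
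$$
So \eqref{energy} holds, and Corollary \ref{cenergy} applies.

(ii) For $j\geq1$ take $b_{j}$ from Lemma \ref{ltrap} with $V=3\cdot2^{j}$ and norm at most $2^{-j}\varepsilon'$. Define
$$
b(t,x)=e_{1}\sum_{j\geq1}2^{j}b_{j}(4^{j}t-1,2^{j}x^{1}).
$$
By scale invariance $\|b\|_{E_{\Phi}}\leq N(d)\varepsilon'$, which is at most $\varepsilon$ for small $\varepsilon'$.

Let $\eta=\int_{0}^{1}b_{j}(s,x_{s})\,ds$ for the process with drift $b_{j}$ starting anywhere at time $0$. Then $E\eta\geq V-1$ and, by the Markov property, $E\eta^{2}\leq2(V+1)^{2}$. The Paley--Zygmund inequality gives $P(\eta\geq V/3)\geq1/32$.

Suppose that \eqref{sde} with $t=0$ has a solution. On each of the disjoint intervals $[4^{-j},2\cdot4^{-j}]$ its first coordinate solves an equation with bounded drift. By uniqueness in law and scaling, given the past, the integral of $b^{1}(s,x_{s})$ over this interval is at least $1$ with probability at least $1/32$. So the probability that this fails for $l$ consecutive values of $j$ is at most $(31/32)^{l}$. Hence it happens for infinitely many $j$, and $\int_{0}^{s}b^{1}(r,x_{r})\,dr=\infty$ almost surely for all $s>0$. This is a contradiction. \qed

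\begin{remark}
Since $b^{1}\geq0$, the same argument shows that solutions with the bounded drifts $bI_{t>\delta}$ tend to infinity in probability at every positive time as $\delta\downarrow0$. So this approximation does not produce a generalized solution either.
\end{remark}

\section{Drifts independent of time}\label{s6}

In this section $d\geq2$. For $m=m(x)$ let $\langle m\rangle$ be the norm in $L_{2}(\bR^{d},m\,dx)$ of the Riesz transform
$$
g\mapsto\int_{\bR^{d}}\frac{y-x}{|y-x|^{d}}\,g(y)m(y)\,dy .
$$

\begin{theorem}\label{tell}
If $m=m(x)$, then $N^{-1}[m]\leq\langle m\rangle+\|m\|_{E_{1,1}}\leq N[m]$, where $N=N(d)$.
\end{theorem}

Proof. We may assume that $m$ is bounded and has compact support in $\bR^{d}$. By Plancherel's theorem in $t$, $[m]$ is the supremum over $\omega\in\bR$ of the norms in $L_{2}(\bR^{d},m\,dx)$ of the operators with kernels
$$
k_{\omega}(x)=\int e^{i\omega t}k(t,x)\,dt .
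$$
These operators depend continuously on $\omega$, and $k_{0}$ is a positive multiple of $x/|x|^{d}$. With \eqref{equiv} this gives the second inequality.

For the first one let $r=|\omega|^{-1/2}$. Use $|e^{i\omega t}-1|\leq2|\omega t|^{1/4}$ when $|x|<r$, and integrate by parts in $t$ when $|x|\geq r$. We find
$$
|k_{\omega}(x)-k_{0}(x)I_{|x|<r}|\leq N|x|^{1-d}\min\big((|x|/r)^{1/2},(r/|x|)^{2}\big).
$$
By Schur's test the kernel on the right defines an operator of norm at most $N\|m\|_{E_{1,1}}$. The truncation of $k_{0}$ is estimated by the theorem of \cite{NTrV} with $n=d-1$. \qed

\medskip
Let $\Sigma\subset\bR^{d}$ be closed and let $\mu$ be $(d-1)$-dimensional Hausdorff measure on it. Assume that $\Sigma$ is Ahlfors regular, that is, $\mu(B_{\rho}(x))$ is comparable to $\rho^{d-1}$ for $x\in\Sigma$ and $\rho<\operatorname{diam}\Sigma$. The weight $m_{\delta}(x)=\delta^{-d}\mu(B_{\delta}(x))$ describes a layer of thickness about $\delta$ and strength about $1/\delta$. Diffusions with drift concentrated on a smooth hypersurface were constructed by Portenko \cite{Po}.

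\begin{corollary}\label{cur}
The conditions of Theorem \ref{tcrit} hold for $m_{\delta}$ with constants independent of $\delta>0$ if and only if $\Sigma$ is uniformly rectifiable.
\end{corollary}

Indeed, $\Sigma$ is uniformly rectifiable if and only if the truncated Riesz transforms are uniformly bounded in $L_{2}(\mu)$. See \cite{DS} for ``only if'', and \cite{MMV} ($d=2$) and \cite{NToV} for ``if''. The norms $\|m_{\delta}\|_{E_{1,1}}$ are bounded, and $m_{\delta}\,dx\to|B_{1}|\mu$ weakly. If $\langle m_{\delta}\rangle$ is bounded, we pass to the limit in the bounds for continuously truncated kernels.

Conversely, $m_{\delta}\,dx$ is the image of $\mu(dy)\,d\xi$ on $\Sigma\times B_{1}(0)$ under $(y,\xi)\mapsto y+\delta\xi$. The difference
$$
k_{0}(y'+\delta\xi'-y-\delta\xi)-k_{0}(y'-y)I_{|y'-y|>4\delta}
$$
is at most $N\delta|y'-y|^{-d}$ if $|y'-y|>4\delta$. On the remaining set its integral in $\xi$ or $\xi'$ is at most $N\delta^{1-d}$. So Schur's test applies to it uniformly in $\delta$.

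\begin{remark}
Let $\Sigma$ be a Lipschitz graph through the origin, and put
$$
m=I_{|x|<1}\sum_{j}j^{-2}m_{\delta_{j}},\qquad\delta_{j}=e^{-j^{5}}.
$$
By \eqref{subadd}, Theorem \ref{tsde} applies to every $b(t,x)$ dominated by a small multiple of $m$. On the other hand, the integral $\iint m(x)m(y)|x-y|^{1-d}\,dx\,dy$ is at least $N^{-1}j^{-4}\ln(1/\delta_{j})$ for all large $j$, so it is infinite. Hence $m$ is not weakly form-bounded, is not in the Kato class, and is in no $E_{q,1}$ with $q>1$.
\end{remark}

The last example is modeled on Garnett's set of positive length and zero analytic capacity \cite{Ga}.

\begin{theorem}
For any $d\geq2$ and $\varepsilon>0$ there is $b=b(x)$ with $\|b\|_{E_{1,1}}\leq\varepsilon$ such that \eqref{sde} has no solution starting at the origin.
\end{theorem}

Proof. By adding dummy coordinates we may assume that $d=2$. Let $A=\{1<|x|<2\}$, $\kappa\in(0,1)$, and $V\geq1$. We first construct a drift in $A$, using a large integer $L$ and a still larger integer $n$.

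Every square of our construction has a mass, and its side is this mass divided by $\kappa$. At the center of each cell of the grid of mesh $1/n$ lying in $A$, place a square of generation $1$ with mass $V/n^{2}$. Cut each square of generation $j<L$ into $n^{2}$ equal cells, and at their centers place squares of generation $j+1$ sharing its mass equally. Let $\nu$ distribute the masses uniformly over the squares of generation $L$. Counting the squares which meet a disk, we see that
\begin{equation}\label{growth}
\nu(B_{\rho}(x))\leq N\kappa\rho\ \text{ if }\rho\leq1/n,\qquad\nu(B_{\rho}(x))\leq NV\rho^{2}\ \text{ if }\rho\geq1/n .
\end{equation}

Write $\Pi f=-(2\pi)^{-1}\ln|\cdot|*f$. Let $u_{0}$ solve $\Delta u_{0}=-1$ in $A$ with zero boundary values, and put $u=\Pi\nu+V(u_{0}-\Pi I_{A})$. The function $u_{0}-\Pi I_{A}$ is radial and harmonic in $A$, so $\Delta u=-\nu$. By \eqref{growth}, $u\to Vu_{0}$ uniformly in $\bar A$ as $n\to\infty$. As in \eqref{readoff}, set $b=\nu e(Du)/(1+|Du|)$. Then $\Delta u+b\cdot Du=-|b|$ in $A$.

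Let $P_{1}\supset\dots\supset P_{L}$ be the squares containing a point $x$. For $j<L$ let $\xi_{j}\in[0,1]^{2}$ be the relative position of the center of $P_{j+1}$ in $P_{j}$. Put $\omega=D\Pi I_{[0,1]^{2}}$. This function is continuous and is not constant on $[0,1]^{2}$. Comparing a Riemann sum with its integral, we get
$$
D\Pi(\nu I_{P_{j}\setminus P_{j+1}})(x)=\kappa\omega(\xi_{j})+O(n^{-1}\ln n).
$$
Also $|D\Pi(\nu I_{P_{L}})|\leq N\kappa$. The oscillation of $Du-D\Pi(\nu I_{P_{1}})$ on $P_{1}$ is at most $NV^{2}\kappa^{-1}n^{-2}\ln n$. Hence, for large $n$,
$$
\Big|Du(x)-a-\kappa\sum_{j<L}\omega(\xi_{j})\Big|\leq N,
$$
where the vector $a$ depends only on $P_{1}$.

Under the normalized measure $\nu I_{P_{1}}dx$ the $\xi_{j}$ are independent, and their laws tend to the uniform one as $n\to\infty$. For independent uniform $\xi_{j}$ the central limit theorem gives
$$
\sup_{a}E\Big(1+\Big|a+\kappa\sum_{j<L}\omega(\xi_{j})\Big|\Big)^{-1}\to0\quad\text{as }L\to\infty .
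$$
For fixed $L$ the integrands are equicontinuous in the $\xi_{j}$, uniformly in $a$. So we can choose $L$ such that $\int_{P_{1}}|b|\,dx\leq\kappa n^{-2}$ for all large $n$ and all $P_{1}$. Use this for $\rho\geq1/n$, and \eqref{growth} for $\rho\leq1/n$. We obtain $\|b\|_{E_{1,1}}\leq N\kappa$.

Let $\tau$ be the exit time from $A$ and let $\eta=\int_{0}^{\tau}|b(x_{s})|\,ds$. By It\^o's formula, $E^{b}_{0,x}\eta=u(x)-E^{b}_{0,x}u(x_{\tau})$, which for large $n$ is uniformly close to $Vu_{0}(x)$. As in the proof of Theorem \ref{torl}, there is an absolute $c>0$ such that $\eta\geq cV$ with probability at least $c$ when $|x|=3/2$.

Now take such drifts $b_{j}$ with $V=2^{j}$ and norm at most $2^{-j}\varepsilon$, and put $b(x)=\sum_{j\geq1}2^{j}b_{j}(2^{j}x)$. A solution starting at the origin has nonzero quadratic variation. So it hits all sufficiently small circles $|x|=3\cdot2^{-j-1}$ before time $1$. Consider the time interval from the first hit of the $j$th circle to the subsequent exit from $2^{-j}A$. It ends before the $(j-1)$th circle is hit. Given the past, the integral of $|b(x_{s})|$ over this interval is at least $c$ with probability at least $c$. As before, this happens for infinitely many $j$ almost surely. Hence $\int_{0}^{1}|b(x_{s})|\,ds=\infty$, which is impossible for a solution. \qed

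\end{document}
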